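\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{On the interconnections between analytical methods of integration and chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we ask whether the quantities produced by the standard methods of integration, which are in general multivalued, really exclude chaos. In the first part we consider a periodically forced rational second order equation with a transverse homoclinic orbit. We prove that it has no Liouvillian first integral, integrating factor, adjoint symmetry or Lie point symmetry, no first integral of Riccati type, and no algebraic reduction to first order. A Jacobi last multiplier may still exist. The statements on integrals and reduction hold for every real rational vector field in dimension three. In the second part we show that this dimension is sharp: there is a polynomial vector field on $\R^4$ with three independent Liouvillian first integrals and a Smale horseshoe.
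\end{abstract}

\section{Introduction}
A nonlinear ordinary differential equation (ODE) is commonly declared integrable once enough first integrals have been written in closed form. The usual tools are (i) Jacobi last multipliers, (ii) Darboux polynomials, (iii) Lie point symmetries, (iv) adjoint symmetries \cite{BA}, (v) $\lambda$-symmetries \cite{MR} and (vi) the extended Prelle--Singer procedure \cite{PS,DDMS,CSL}. Mohanasubha, Chandrasekar, Senthilvelan and Lakshmanan linked these six methods for second order equations \cite{M1,M2}, and extended the links to third and higher orders \cite{M3}. Their links are local identities between determining equations. They do not tell us whether these equations have closed-form solutions, or what such a solution implies for the motion.

The standard meaning of closed form is Liouvillian. Singer described the Liouvillian integrals of planar systems in 1992 \cite{Si}. His theorem has been carried to all dimensions by Aziz, Christopher, Pantazi and Walcher \cite{ACPW}; see also \cite{KSS}. Duarte and da Mota have shown that null forms also reach non-Liouvillian integrals built from linear equations of second order, such as Airy's \cite{DM}.

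The obstruction coming from chaos is classical. A transverse homoclinic orbit in dimension three excludes single-valued analytic integrals \cite{Mo} and nontrivial analytic symmetry fields \cite{Ko,Ya}. In higher dimensions Bolsinov and Taimanov found a $C^\infty$-integrable geodesic flow of positive entropy \cite{BT}, whereas Liu, Liu and Zhang have recently proved that analytic Liouville integrability forces zero entropy \cite{LLZ}. Differential Galois theory gives obstructions to complete integrability \cite{Mor,Ca}, but it starts from a known particular solution and not from the presence of chaos.

Closed-form integrals, however, contain logarithms, irrational powers and quadratures, and for multivalued functions the classical obstruction is false. The suspension of a hyperbolic automorphism of the torus is chaotic, yet in eigencoordinates it has the two multivalued analytic integrals $\lambda^{-t}u$ and $\lambda^{t}v$. One is thus led to ask whether a \emph{rational} equation that yields to one of the six methods can be chaotic.

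We show that the answer depends on the order. For second order equations chaos excludes closed-form integrals, integrating factors, adjoint symmetries and Lie point symmetries, whatever their branching (Theorem~\ref{t1}). For systems of order three, complete integrability by quadratures is compatible with chaos (Theorem~\ref{t2}). To our knowledge both results are new. The main step for the first is a restriction on monodromy along the real points of an algebraic variety, which we derive from the classification of rank two representations \cite{CS,CP,LPT}.

Section 2 recalls the methods and prepares the tools. Section 3 connects the methods with chaos and gives an example. Section 4 constructs the integrable chaotic system, and Section 5 concludes.

\section{Analytical methods and chaos}
We consider
\begin{equation}
\ddot x=\phi(t,x,\dot x),\qquad D=\partial_t+\dot x\,\partial_x+\phi\,\partial_{\dot x},\label{ode}
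\end{equation}
where $\phi$ is a real rational function of $\cos\Omega t$, $\sin\Omega t$, $x$ and $\dot x$. One may also replace $x$ in this list by $\cos x,\sin x$. More generally, $D$ may be any real rational vector field on a product of three factors, each a line or a circle $c^2+s^2=1$. We write $V$ for the set of complex points of this product at which $D$ is regular, $V(\R)$ for its real points, and $\Phi_\tau$ for the local flow. The field $\C(V)$ of rational functions is purely transcendental.

\subsection{Determining equations~\cite{M2}}
The characteristic $Q$ of a symmetry of (\ref{ode}), an adjoint symmetry $R$ and a Jacobi last multiplier $M$ satisfy, respectively,
\begin{align}
D^2Q&=\phi_{\dot x}DQ+\phi_xQ,\label{sym}\\
D^2R+D(\phi_{\dot x}R)&=\phi_xR,\label{adj}\\
DM&=-\phi_{\dot x}M.\label{jlm}
\end{align}
The symmetry is a Lie point symmetry if $Q_{\dot x\dot x}=0$. The Prelle--Singer procedure seeks a null form $S$ and an integrating factor $R$ with
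\begin{equation}
DS=S^2+\phi_{\dot x}S-\phi_x,\qquad DR=-R(S+\phi_{\dot x}),\qquad R_x=(RS)_{\dot x}.\label{ps}
\end{equation}
These equations say that $R\,[(\phi+S\dot x)dt-S\,dx-d\dot x]$ is closed, and its primitive is then a first integral. The first two imply (\ref{adj}). The links of \cite{M1,M2} are $\lambda=-S=DQ/Q$ and $R=QM$.

\subsection{Liouvillian and Riccati integrals~\cite{Si,ACPW}}
All functions are germs, which we move by analytic continuation when convenient. A function, form or vector field is \emph{algebraic} if its coefficients are algebraic over $\C(V)$. A function is \emph{Liouvillian} if it lies in a field obtained from $\C(V)$ by finitely many steps $L\subset L(\theta)$, where $\theta$ is algebraic over $L$, or $d\theta$ or $d\theta/\theta$ has coefficients in $L$. Elementary functions, Darboux functions and $t$ itself are Liouvillian. First integrals are always nonconstant.

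For a vector field $\partial$ put $\{I;\partial\}=\partial(\partial^2I/\partial I)-\frac12(\partial^2I/\partial I)^2$. It is related to the usual Schwarzian derivative $\{\psi,u\}$ by
\begin{equation}
\{\psi(u);\partial\}=\{\psi,u\}(\partial u)^2+\{u;\partial\}.\label{chain}
\end{equation}
We call a first integral $I$ a \emph{Riccati integral} if there are an algebraic 1-form $\omega$ and an algebraic vector field $\partial$ such that $dI=(\partial I)\,\omega$ and $\{I;\partial\}$ is algebraic. Such an integral need not be Liouvillian.

By \cite[Theorem 3]{ACPW}, if $D$ has a Liouvillian first integral, there are algebraic 1-forms $\omega\ne0$ and $\alpha$ with $\omega(D)=0$, $d\omega=\alpha\wedge\omega$ and $d\alpha=0$. Put $I=\int e^{-\int\alpha}\omega$ and take an algebraic $\partial$ with $\omega(\partial)=1$. Then $\partial^2I/\partial I=-\alpha(\partial)$ is algebraic. Hence \emph{a vector field with a Liouvillian first integral has a Riccati integral}.

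\subsection{Horseshoes~\cite{Mo,KH}}
We call a real vector field \emph{chaotic} if it has a hyperbolic periodic orbit with a transverse homoclinic orbit. By the Smale--Birkhoff theorem every neighbourhood of these two orbits contains a suspended horseshoe $K$. In dimension three this is a compact hyperbolic set, locally the product of an orbit segment, a Cantor set in the stable direction and a Cantor set in the unstable direction. Periodic orbits are dense in $K$. Each has real Floquet multipliers $|\lambda_s|<1<|\lambda_u|$ and a transverse homoclinic orbit. The following observation is the classical argument of \cite{Mo}.

\begin{lemma}\label{l1}
A holomorphic germ at a point of $K$ that vanishes on $K$ is zero.
\end{lemma}
\begin{proof}
Every point of $K$ is approached within $K$ along the flow, along the stable direction and along the unstable direction. So the first derivatives of the germ vanish on $K$. By induction all derivatives do.
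\end{proof}
In particular, $K$ has periodic points outside any proper algebraic subset of $V$.

\subsection{Monodromy along real loops}
Let $U$ be a connected quasi-projective manifold and $\rho:\pi_1(U)\to SL_2(\C)$ a representation whose image is not virtually abelian. By \cite[Corollary B]{LPT}, which extends the theorem of Corlette and Simpson \cite{CS}, the projectivization of $\rho$ factors through
\begin{enumerate}
\item[(a)] a morphism from $U$ to an orbifold curve, or
\item[(b)] a morphism $f$ from $U$ to a polydisc Shimura orbifold $\mathbb D^n/\Gamma$, followed by a tautological representation of $\Gamma$. In this case $\rho$ is Zariski dense.
\end{enumerate}
About (b) we need only two facts. The group $\Gamma$ is a discrete group of isometries of $\mathbb D^n$. A tautological representation embeds $\Gamma$ in the projective unitary group of a nondegenerate Hermitian form on $\C^2$.

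\begin{proposition}\label{p1}
Let $\sigma$ be the complex conjugation of a real algebraic structure on $U$. Let $U_0$ be a connected component of its fixed set, containing the base point. If $\rho:\pi_1(U)\to PSL_2(\C)$ satisfies $\rho\circ\sigma_*=\bar\rho$, then $\Delta=\rho(\pi_1(U_0))$ is virtually abelian.
\end{proposition}
\begin{proof}
Suppose not. The preimage of $\rho(\pi_1(U))$ in $SL_2(\C)$ is finitely generated. By Selberg's lemma it has a torsion-free subgroup of finite index, which we intersect with its complex conjugate. This subgroup does not contain $-1$, so it injects into $PSL_2(\C)$. We pass to the corresponding finite covering of $U$. It is algebraic by the Riemann existence theorem, $\sigma$ lifts to it fixing the base point, and $\Delta$ is replaced by a subgroup of finite index. Thus we may assume that $\rho$ takes values in $SL_2(\C)$ and has torsion-free image.

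\emph{Case (a).} Stein factorization gives a surjective morphism $f:U\to C$ to a smooth curve, with connected general fibre $G$, such that $\rho$ is trivial on $\pi_1(G)$. Over the complement $C'$ of a finite set, $f$ is a topological fibration, so $\rho$ comes from a representation $\rho'$ of $\pi_1(C')$ with the same image. A nonzero multiple of the small loop round a point of $C\setminus C'$ is the image of the boundary of a disc in $U$. Hence $\rho'$ sends this loop to a torsion element, that is, to the identity. So $\rho$ factors through $\pi_1(C)$.

The representation $\rho$ is also trivial on $\pi_1(\sigma G)$. If $f$ were nonconstant on the variety $\sigma G$, the image of $\pi_1(\sigma G)$ in $\pi_1(C)$ would have finite index, and $\rho$ would have finite image. Therefore $\sigma$ permutes the general fibres. It induces an antiholomorphic involution $\sigma'$ of the smooth completion of $C$ with $f\sigma=\sigma' f$. Now $f(U_0)$ is connected and fixed by $\sigma'$, so it lies in a circle or an interval contained in $C$. Thus $\Delta$ is cyclic, a contradiction.

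\emph{Case (b).} A matrix of determinant one preserving a nondegenerate Hermitian form on $\C^2$ has real trace. So the irreducible representations $\rho$ and $\bar\rho$ have the same character, and $\rho\circ\sigma_*=g\rho g^{-1}$ for some $g\in SL_2(\C)$. Since $\sigma$ fixes the loops of $U_0$, the group $\Delta$ commutes with $g$. The centralizer of a nonscalar matrix is abelian, so $g=\pm1$. Hence $\rho\circ\sigma_*=\rho$, and $f_*\sigma_*=f_*$ as homomorphisms to $\Gamma$.

Let $\tilde f:\tilde U\to\mathbb D^n$ be the lift of $f$ to the universal covering, and $\tilde\sigma$ the lift of $\sigma$ fixing the base point. The maps $\tilde f$ and $\tilde f\tilde\sigma$ are equivariant under the same homomorphism. So $h=\mathrm{dist}(\tilde f,\tilde f\tilde\sigma)^2$ is a function on $U$, and it vanishes at the base point.

We finish with the standard uniqueness argument for harmonic maps. Restrict $h$ to the normalization of an irreducible algebraic curve through the base point. One of the two maps is holomorphic and the other antiholomorphic, so both are harmonic. The squared distance is convex on $\mathbb D^n\times\mathbb D^n$, so $h$ is subharmonic. At a puncture $z=0$ the Schwarz--Pick lemma gives $h=O((\log\log|z|^{-1})^2)=o(\log|z|^{-1})$. Hence $h$ extends subharmonically to the compact curve and is constant. Such curves cover $U$, so $h=0$. Then $\tilde f$ is both holomorphic and antiholomorphic, hence constant. The image of $f_*$ fixes a point of $\mathbb D^n$ and is finite, again a contradiction.
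\end{proof}

\section{Interconnections}
In this section we prove the following theorem, one quantity at a time.

\begin{theorem}\label{t1}
Let $D$ be a chaotic real rational vector field in dimension three, as in Section 2. Then:
\begin{enumerate}
\item[(i)] $D$ has no Riccati integral and no Liouvillian first integral.
\item[(ii)] $D$ has no algebraic reduction to first order. That is, there are no independent algebraic functions $u,w$ with $Dw=g(u,w)Du$ for an algebraic function $g$ of two variables.
\end{enumerate}
If $D$ comes from Eq.~(\ref{ode}), then moreover:
\begin{enumerate}
\item[(iii)] There is no nonzero Liouvillian adjoint symmetry. In particular, Eqs.~(\ref{ps}) have no Liouvillian solution with $R\neq0$.
\item[(iv)] There is no nonzero Liouvillian Lie point symmetry.
\end{enumerate}
\end{theorem}

\subsection{Connection between null forms and the horseshoe}\label{s31}
Let $\omega\ne0$ be an algebraic 1-form with $\omega(D)=0$ and $\omega\wedge d\omega=0$, and let $\F$ be the foliation $\omega=0$. For Eq.~(\ref{ode}) this is the same as an algebraic null form. Orbits may cross the poles and branch points of $\omega$, and we first show that such crossings are harmless. For a germ $u$ we write $\bar u(q)=\overline{u(\bar q)}$.

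\begin{lemma}\label{l2}
There is a Zariski open set $V^\circ\subset V$, defined over $\R$ and containing a horseshoe $K$, with the following properties. The foliation $\F$ continues along every path in $V^\circ$ as a nonsingular foliation with finitely many determinations. Each determination at a point of $K$ is real. If $\omega$ belongs to a Riccati integral $I$, then $V^\circ$ can be chosen so that $I$ continues along every path as a submersion to $\mathbb P^1$.
\end{lemma}
\begin{proof}
Choose a real polynomial $h\neq 0$ such that outside $H=\{h=0\}$ all branches of $\omega$ are holomorphic and nonvanishing. If $I$ is given, we also require all branches of $\partial$ and $\{I;\partial\}$ to be holomorphic there. Then $\F$ continues in $V\setminus H$. So does $I$: in a foliation chart with transverse coordinate $u$ we have $I=\psi(u)$, and by (\ref{chain}) $\{\psi,u\}$ extends holomorphically to the whole $u$-disc. Hence $\psi$ extends to it as a locally injective meromorphic function.

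Put $Z=\{D^kh=0\text{ for all }k\ge0\}$ and $V^\circ=V\setminus Z$. The set $Z$ is algebraic, real and invariant. Let $q\in H\setminus Z$. There are a small $\tau\in\C$ and a ball $O$ round $q$ such that $\Phi_\tau(O)$ lies in a ball disjoint from $H$. The complex trajectory of any $q'\in O\setminus H$ meets $H$ in a discrete set, so a determination of $\F$ or $I$ at $q'$ can be continued along it to $\Phi_\tau(q')$. By invariance, this continuation is transport by the flow. The result extends over $\Phi_\tau(O)$, and its pull-back by $\Phi_\tau$ extends the given determination over $O$. This proves the statements on continuation.

By Lemma~\ref{l1} some periodic orbit of a horseshoe is not contained in $Z$. As $Z$ is closed and invariant, this orbit and its homoclinic orbits miss $Z$. So $V^\circ$ contains a horseshoe $K$.

At a periodic point of $K$ the return map permutes the finitely many determinations of $\F$. The tangent plane of each contains $D$ and is invariant under a power of the linearized return map. It is therefore spanned by $D$ and the stable or the unstable direction, and is real. Now let a determination near a point of $K$ be given by $du=0$. Then $du\wedge d\bar u$ vanishes at the periodic points, hence on $K$, hence identically by Lemma~\ref{l1}.
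\end{proof}

\subsection{Connection between chaos and first integrals}
We prove (i). By Section 2.2 it suffices to exclude a Riccati integral $I$. Take $V^\circ$, $K$ and $H$ as above, a periodic point $p\in K\setminus H$, and a determination of $I$ at $p$. Let $\Pi\subset\pi_1(V^\circ,p)$ consist of the loops that continue $I$ into a M\"obius transform of itself, and let $\rho:\Pi\to PSL_2(\C)$ be the monodromy. By (\ref{chain}), $\Pi$ contains every loop in $V\setminus H$ that preserves the branches of $\omega$, $\partial$ and $\{I;\partial\}$. Since $\pi_1(V\setminus H)$ maps onto $\pi_1(V^\circ)$, the index of $\Pi$ is finite.

Let $q\in K$ be a periodic point near $p$, of period $T$. Let $\gamma_q$ be the real loop that goes from $p$ to $q$ by a short path, round the orbit, and back. Some power $\gamma_q^k$ lies in $\Pi$, and its monodromy $m_q$ satisfies
\begin{equation}
m_q\circ I=I\circ\Phi_{-kT}\quad\text{near }q.\label{mq}
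\end{equation}
So $m_q$ fixes $I(q)$, with derivative $\lambda_s^{-k}$ or $\lambda_u^{-k}$ there. In particular $m_q$ is loxodromic.

After a M\"obius transformation, $I(p)=0$ and $m_p(z)=\nu z$ with $\nu$ real and $|\nu|\ne1$. The foliation is real, so $\bar I=\psi(I)$ with $\psi(0)=0$. Conjugating (\ref{mq}) at $p$ gives $\psi(\nu z)=\nu\psi(z)$, so $\psi$ is linear. After multiplying $I$ by a constant we have $\bar I=I$. It follows that $\Pi$ is stable under complex conjugation of loops and that $\rho(\bar\gamma)=\overline{\rho(\gamma)}$.

The finite covering $U$ of $V^\circ$ defined by $\Pi$ is thus a quasi-projective manifold with a real structure fixing the base point. The real loops $\gamma_q^k$ lift to loops in its fixed set. By Proposition~\ref{p1} all the $m_q$ lie in one virtually abelian group. So a power of $m_q$ commutes with a power of $m_p$, and the fixed points of $m_q$ are $0$ and $\infty$. Hence $I(q)=0$ at all periodic points near $p$. By Lemma~\ref{l1}, $I$ vanishes identically. This contradiction proves (i).

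\subsection{Connection between chaos and reduction of order}
We prove (ii). Suppose that $u,w,g$ exist, and apply Lemma~\ref{l2} to $\omega=dw-g\,du$. Let $U\to V^\circ$ be the finite covering whose points are the determinations of $\F$. It is quasi-projective, and $\F$ is a nonsingular algebraic foliation on it. Conjugation of determinations is a real structure $\sigma$ on $U$ that preserves $\F$ and fixes each point of the preimage $\tilde K$ of $K$. By (i) and Jouanolou's theorem \cite{Jo}, $\F$ has only finitely many algebraic leaves.

The foliation $\mathcal C$ given by $du=dw=0$ has algebraic curves as leaves and is tangent to $\F$. A continuation or a conjugate of $(u,w)$ cannot give a second such foliation. Indeed, the curves of the second family through the points of a general curve of the first would sweep out an algebraic leaf of $\F$. So $\mathcal C$ is single-valued on $U$ and is preserved by $\sigma$.

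The rational first integrals of $\mathcal C$ on $U$ include the symmetric functions of the branches of $u$ and of $w$. They therefore form a $\sigma$-stable field of transcendence degree two. We obtain a smooth real projective surface $\Sigma$, a dominant real rational map $\pi:U\dashrightarrow\Sigma$ and a real foliation $\G$ with $\F=\pi^*\G$. By Seidenberg's theorem \cite[Chapter 1]{Br}, after blowing up conjugation-invariant finite sets, every singular point of $\G$ has at most two separatrices. Let $E\subset U$ be the algebraic set where $\pi$ is undefined or takes a value in $\mathrm{Sing}\,\G$.

\emph{Step 1: near each of its points, $E$ lies in one plaque of $\F$.} Otherwise $E$ contains a small complex curve $\ell$ transverse to $\F$. After shrinking $\ell$ there are two cases.

In the first, $\pi$ is holomorphic near $\ell$ and sends $\ell$ to a singular point. A disc in a plaque, centred on $\ell$, is then mapped into a separatrix or to the point. So an open set is mapped into the finitely many separatrices, although $\pi$ is dominant.

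In the second, the indeterminacy set, which has dimension at most one, coincides locally with $\ell$. The restriction of $\pi$ to a plaque through $\ell$ then has a point of indeterminacy, and it has rank at most one. On resolving the indeterminacy, some exceptional curve is mapped onto an algebraic curve of $\Sigma$. By the rank condition and the identity theorem, the whole plaque is mapped into that curve. This gives infinitely many algebraic leaves, which is impossible.

\emph{Step 2: only finitely many periodic orbits of $\tilde K$ meet $E$.} Otherwise there are points $q_n\in E\cap\tilde K$ on distinct periodic orbits that converge. By Step 1 we may assume that they lie in one plaque. We slide them along the flow into one transversal, which the real plaque meets in an analytic arc. As in Lemma~\ref{l2}, this arc is invariant near $q_n$ under a power of the return map. So near $q_n$ it coincides with the stable or the unstable curve, say the stable one for infinitely many $n$. The local stable curves of these periodic points are analytic and of uniform size. They therefore lie in the arc and overlap for large $n$. This is impossible for distinct periodic orbits.

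\emph{Step 3.} Let $q\in\tilde K$ lie on a periodic orbit that misses $E$. The image of this orbit is a loop in a nonsingular real leaf of $\G$. Let $z$ and $z'$ be real transverse coordinates for $\F$ and $\G$, centred at $q$ and $\pi(q)$. Then $z'\circ\pi=\psi(z)$, where $\psi$ vanishes to some finite order $m\geq1$. The function $\psi$ intertwines the two holonomy maps. So the holonomy of $\G$ along the loop has derivative $\lambda_s^m$ or $\lambda_u^m$. The leaf, being one-dimensional, is therefore a circle, and it is a hyperbolic limit cycle.

The other real leaves through points near $\pi(q)$ spiral towards this cycle and are not closed. Hence every periodic point near $q$ whose orbit misses $E$ satisfies $z'\circ\pi=0$. By Step 2 these points are dense in $\tilde K$ near $q$. This contradicts Lemma~\ref{l1} and proves (ii).

\subsection{Adjoint symmetries and integrating factors}
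We first reduce Liouvillian solutions of (\ref{sym}) and (\ref{adj}) to exponential ones. The descent by Puiseux series is adapted from \cite{ACPW}.

\begin{lemma}\label{l3}
Suppose that $D$ has no Liouvillian first integral, and let $a,b$ be rational. If $D^2Y+aDY+bY=0$ has a nonzero Liouvillian solution, it has one with $dY/Y$ algebraic. The additional condition $Y_{\dot x\dot x}=0$ can be preserved.
\end{lemma}
\begin{proof}
Put $\eta=dY/Y$, $s=\eta(D)$ and $r=\eta(\partial_{\dot x})$. The conditions are
\[
d\eta=0,\qquad Ds+s^2+as+b=0,\qquad\text{and possibly}\quad r_{\dot x}+r^2=0 .
\]
Suppose that they have a solution algebraic over $L(\theta)$, where $L\subset L(\theta)$ is a transcendental step of the tower. Expand $\eta=\sum\eta_j\theta^j$ in decreasing fractional powers, with coefficients algebraic over $L$. Derivations act termwise and do not raise the degree. The quadratic terms therefore force $s$, and $r$ when its equation is imposed, to have degree at most zero. Their constant terms then satisfy the same equations.

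If $d\theta/\theta$ has coefficients in $L$, the constant term of $d\eta=0$ is $d\eta_0=0$. If $d\theta$ has coefficients in $L$, the leading coefficient of $\eta$ is closed. Were its degree positive, it would also annihilate $D$, and its primitive would be a Liouvillian first integral. So $\eta$ has degree at most zero, and again $d\eta_0=0$. In both cases $\eta_0$ is a solution algebraic over $L$. We descend in this way to $\C(V)$ and put $Y=\exp\int\eta$.
\end{proof}

Next, \emph{Eq.~(\ref{sym}) has no nonzero algebraic solution}. Suppose that $Q$ is one. By Lemma~\ref{l1} there is a periodic point $p\in K$, of period $T$, at which a branch of $Q$ is holomorphic and nonzero and the coefficients of its monic minimal polynomial are regular. The function $q(\tau)=Q(\Phi_\tau p)$ solves the variational equation along the orbit. It thus extends analytically to all real $\tau$, and it remains a root of that polynomial. So $q(nT)$, $n\in\mathbb Z$, takes finitely many values. But $q(nT)=c_s\lambda_s^n+c_u\lambda_u^n$ by Floquet theory. Hence $c_s=c_u=0$ and $Q(p)=0$, a contradiction.

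We can now prove (iii). By (i) and Lemma~\ref{l3} we may assume that the adjoint symmetry $R$ has $dR/R$ algebraic. Put $S=-DR/R-\phi_{\dot x}$. Then $S$ is algebraic, and (\ref{adj}) reads $D(RS)=-\phi_xR$. So the first two equations of (\ref{ps}) hold. Let
\[
M=R_x-(RS)_{\dot x}
\]
be the defect in the third. From $[\partial_x,D]=\phi_x\partial_{\dot x}$ and $[\partial_{\dot x},D]=\partial_x+\phi_{\dot x}\partial_{\dot x}$ we find
\begin{align*}
D[R_x]&=-(RS)_x-\phi_{x\dot x}R-\phi_xR_{\dot x}-\phi_{\dot x}R_x,\\
D[(RS)_{\dot x}]&=-(RS)_x-\phi_{x\dot x}R-\phi_xR_{\dot x}-\phi_{\dot x}(RS)_{\dot x}.
\end{align*}
Thus $M$ satisfies (\ref{jlm}). If $M=0$, the Prelle--Singer procedure yields a Liouvillian first integral, contrary to (i). If $M\ne0$, then $Q=R/M$ is algebraic and $DQ=-SQ$, so $Q$ solves (\ref{sym}). We have just seen that this is impossible, and (iii) follows.

\subsection{Lie point symmetries}
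We prove (iv). By Lemma~\ref{l3} we may assume that $Q_{\dot x\dot x}=0$ and that $dQ/Q$ is algebraic. The prolonged symmetry
\[
Y=-Q_{\dot x}\,\partial_t+(Q-\dot xQ_{\dot x})\,\partial_x+(Q_t+\dot xQ_x)\,\partial_{\dot x}
\]
is $Q$ times an algebraic vector field. It preserves the directions of $D$ and of $\partial_{\dot x}$, and hence the kernel of the contact form $\chi=(dx-\dot x\,dt)/Q$. Since $\chi(Y)=1$, it preserves $\chi$ itself and spans the kernel of $d\chi$. We can therefore write $Q\,d\chi=\omega_1\wedge\omega_2$ with algebraic forms, where $\omega_1$ annihilates $D$ and $Y$, and $\omega_2$ annihilates $\partial_{\dot x}$ and $Y$.

The symmetric product $g_0=\omega_1\omega_2/Q$ is determined by $d\chi$ and the two kernels. So it is invariant under $Y$, and it is a holomorphic metric on the local surface of $Y$-orbits. We compute on the level surfaces of one of the coordinates $t,x,\dot x$ that are transverse to $Y$. The Christoffel symbols of $g_0$ are algebraic, and its curvature $\kappa$ is $Q$ times an algebraic function. Put $g=g_0$ if $\kappa\equiv0$. Otherwise put $g=\kappa g_0$, which is algebraic. Let $h$ be the curvature of $g$.

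Suppose that $h$ is constant. Then locally $g=du\,dv/(1+c\,uv)^2$ with $c$ constant and $du$ proportional to $\omega_1$, so $u$ is a first integral. Take the algebraic vector field $\partial$ tangent to the level surfaces with $\omega_1(\partial)=1$ and $\omega_2(\partial)=0$. Its orbits are the null geodesics $v=\text{const}$, so $\nabla_\partial\partial=a\,\partial$ with $a$ algebraic. The affine parameter $\tau=u/(1+c\,uv)$ satisfies $\partial^2\tau=a\,\partial\tau$, and along $\partial$ it is a M\"obius function of $u$. Thus $\{u;\partial\}=\partial a-a^2/2$, and $u$ is a Riccati integral, contrary to (i).

Suppose that $h$ is not constant. Then $g$ and $h$ are algebraic, and $Dh\ne0$ by (i). The field $D/Dh$ descends to a null vector field on the orbit surface. Its metric dual $\alpha$ is a nonzero algebraic 1-form on that surface with $\alpha(D)=0$. Write $d\alpha=k\,dh\wedge\alpha$, where $k$ is algebraic and $Yk=0$. If $dk\wedge dh=0$, then $e^{-\int k\,dh}\alpha$ is closed, contrary to (i). Otherwise $h,k$ are coordinates on the orbit surface. The algebraic function $Dk/Dh$ then depends functionally, hence algebraically, on $h$ and $k$, contrary to (ii). This completes the proof of Theorem~\ref{t1}.

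\subsection{Jacobi last multipliers and $\lambda$-symmetries}
If $Q$ solves (\ref{sym}) and $M$ solves (\ref{jlm}), then $QM$ solves (\ref{adj}). So by (iii), a chaotic equation with a nonzero Liouvillian multiplier has no nonzero Liouvillian solution of (\ref{sym}), whatever its dependence on $\dot x$.

For $\lambda$-symmetries the result is partial. Taking constant terms as in Lemma~\ref{l3} turns a Liouvillian null form $S=-\lambda$ into an algebraic one, which defines a foliation on a projective threefold. If the equation is chaotic, (i) and (ii) say that this foliation is neither transversely projective nor a pull-back from a surface. A conjecture of Cerveau and Lins Neto (see \cite{CLLPT} and \cite[Conjecture 1.2]{Ba}) asserts that there is no such foliation. It would thus exclude Liouvillian null forms altogether. We do not use this conjecture anywhere else.

\subsection{Example}
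Consider the forced Duffing oscillator
\begin{equation}
\ddot x=x-x^3+\varepsilon(f\cos\Omega t-k\dot x),\qquad k\ge0,\quad\Omega>0.\label{duf}
\end{equation}
By Melnikov's method it is chaotic for small $\varepsilon>0$ when $3\sqrt2\,\pi\Omega f>4k\cosh(\pi\Omega/2)$ \cite[Section 4.5]{GH}. It has the multiplier $M=e^{\varepsilon kt}$, so multipliers cannot be added to the list in Theorem~\ref{t1}. On the other hand, for these parameters Eq.~(\ref{duf}) has no Liouvillian first integral, and (\ref{sym}) and (\ref{adj}) have no nonzero Liouvillian solutions. No closed-form ansatz for an integral, an integrating factor or a symmetry can succeed, whatever its degree and its dependence on $t$.

\section{A chaotic system integrable by quadratures}
We now show that one more dimension changes the answer.

\begin{theorem}\label{t2}
There is a chaotic system $\dot\xi=f(\cos t,\sin t,\xi)$, $\xi\in\R^3$, with $f$ real and rational, that has three Liouvillian first integrals. These integrals are real analytic (multivalued) and independent on a neighbourhood of a horseshoe. There is also a chaotic polynomial vector field on $\R^4$ with three such integrals.
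\end{theorem}

We first construct a family of integrable systems that depends on two free functions. We then choose these functions so as to create a homoclinic orbit.

\subsection{The integrals}
Let $a,b,y$ be complex variables, and put $A=a^2-1$, $B=b^2-1$ and
\[
P=\int A^{-1-i}da,\qquad N=\int B^{-1+i}db,\qquad E=A^{-i}B^{i},\qquad \vartheta=\frac{db-da}{b-a}-\frac{b\,db}{B}.
\]
We have $dE/E=2i(b\,db/B-a\,da/A)$ and $b/B-a/A=-(b-a)(ab+1)/(AB)$. Hence
\[
d(E\vartheta)=2iE\,\frac{-(ab+1)+ab}{AB}\,da\wedge db=-2i\,dP\wedge dN .
\]
This is an instance of the classical interchange of argument and parameter of Abel and Jacobi. It shows that $E\vartheta+2iP\,dN$ has a primitive $W$. The functions $I=yA^{-i}-P$ and $H=W+2iIN$ are Liouvillian, and
\begin{align}
dI&=A^{-i}\omega_1, & \omega_1&=dy-(1+2iay)\,\frac{da}{A},\label{dI}\\
dH&=E\,\omega_2+2iN\,dI, & \omega_2&=\vartheta+2iy\,\frac{db}{B}.\nonumber
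\end{align}

Next we make $E$ real up to a constant factor. For $w=e^{it}$ and $s\in\C$ define $a,b$ by
\begin{equation}
a+1=\frac{2s(s-1)}{s^2-2w},\qquad b+1=\frac{4w(s-1)}{s^2-2w}.\label{ab}
\end{equation}
Then $a-1=2(2w-s)/(s^2-2w)$ and $b-1=s(a-1)$, so $B=2wA$. On the real three-manifold
\[
\B=\{(t,s)\in S^1\times\C:\ s\ne0,1,2w,\ \ s^2\ne2w\}
\]
the functions $A$, $B$ and $b-a$ are finite and nonzero. We choose the branches so that $E=2^ie^{-t}$.

Let $F$ be a real variable, and let $\mu\in\{1,i\}$ be a constant to be fixed below. Put $J=\re(\mu2^{-i}H)+e^{-t}F$ and $c=2i\mu2^{-i}$. Then
\begin{equation}
dJ=e^{-t}\omega_3+\re(cN\,dI),\qquad \omega_3=\re(\mu\omega_2)+dF-F\,dt.\label{dJ}
\end{equation}
For fixed $(t,s)$ and fixed branches, $(y,F)\mapsto(I,J)$ is an affine bijection of $\C\times\R$.

We take $\xi=(s,v)\in\C\times\R$, and substitute for $y$ and $F$ single-valued functions of $(t,\xi)\in S^1\times\R^3$. Where $(t,I,J)$ are local coordinates, there is a unique real vector field $X$ with
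\begin{equation}
dt(X)=1,\qquad\omega_1(X)=0,\qquad\omega_3(X)=0.\label{X}
\end{equation}
By (\ref{dI}) and (\ref{dJ}), $\re I$, $\im I$ and $J$ are first integrals of $X$. If $y$ and $F$ are polynomials in $\cos t,\sin t,\re s,\im s,v$, then $X$ is rational and these integrals are Liouvillian.

\subsection{The monodromy}
Continuation along a loop in $\B$ multiplies $A^{-i}$ and $B^i$ by positive numbers $\alpha$ and $\alpha'$. It replaces $P$ by $\alpha P-\beta$ and $N$ by $\alpha'N+n$, for some constants $\beta$ and $n$. Treating $y,F$ as independent variables, we see from (\ref{dJ}) that it replaces $(I,J)$ by
\[
m(I,J)=\big(\alpha I+\beta,\ \alpha\alpha'J+\re(c\alpha nI)+r\big),\qquad r\in\R .
\]
Let $\gamma$ be the loop $s=\frac12e^{2it}$, $0\le t\le2\pi$. By (\ref{ab}), $A$ winds once and $B$ twice round zero along $\gamma$. So $\alpha=e^{2\pi}$ and $\alpha'=e^{-4\pi}$. None of $\alpha,\alpha',\alpha\alpha'$ equals $1$. We can therefore choose the constants of integration, first in $P$ and $N$ and then in $W$, so that
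\begin{equation}
m_\gamma(I,J)=(e^{2\pi}I,\ e^{-2\pi}J).\label{mg}
\end{equation}

The loops with $\beta=0$ form a proper subgroup of $\pi_1(\B)$. Indeed, for $t=0$ the map $s\mapsto a$ is rational and nonconstant. So the loops of $\B$ project onto a subgroup of finite index in $\pi_1(\C\setminus\{\pm1\})$. If all had $\beta=0$, the function $A^iP$ of $a$ would have finitely many branches. Their mean would be a single-valued solution of
\[
(a^2-1)p'-2ia\,p=1 ,
\]
and it would be rational because the singularities are regular. A pole of order $k$ at $\pm1$ would require $k+i=0$, and a polynomial of degree $k$ would require $k-2i=0$. Neither is possible. The same argument, with $i$ replaced by $-i$, shows that the loops with $n=0$ form a proper subgroup.

A group is not the union of two proper subgroups, so some loop has $\beta\ne0$ and $n\ne0$. Its commutator $\delta$ with $\gamma$ does not wind round the $t$-circle, and
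\[
m_\delta(I,J)=\big(I+\beta,\ J+\re(cnI)+r\big)
\]
with new constants $\beta\ne0$ and $n\ne0$. These two constants do not depend on $\mu$, and we now choose $\mu$ so that $\re(cn\beta)\neq0$. We have
\[
m_\delta(-\beta,0)=(0,\ r-\re(cn\beta)),\qquad m_\delta^{-1}(\beta,0)=(0,-r),
\]
and at least one of these points is nonzero. After replacing $\delta$ by its inverse if necessary,
\begin{equation}
m_\delta(I_0,0)=(0,J_0)\quad\text{for some }I_0\ne0,\ J_0\ne0.\label{md}
\end{equation}

\subsection{The homoclinic orbit}
We first choose smooth functions $y,F$, by prescribing $(I,J)$. Put $u=s-\frac12e^{2it}$, and regard $\gamma$ as the curve $u=v=0$. On the tube $|u|<\frac14$ we prescribe
\begin{equation}
(I,J)=(e^tu,\ e^{-t}v).\label{tube}
\end{equation}
By (\ref{mg}) the resulting $y$ and $F$ are $2\pi$-periodic in $t$. In the tube the system (\ref{X}) is $\dot u=-u$, $\dot v=v$. So $\gamma$ is a hyperbolic periodic orbit, with local unstable manifold $u=0$ and local stable manifold $v=0$.

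Choose $T$ large and a smooth curve $\ell(t)=(t,\xi(t))$, $t\in\R$, in $\B\times\R$ such that
\[
(u,v)=(0,J_0e^{t})\ \text{ for }t\le-T+1,\qquad (u,v)=(I_0e^{-t},0)\ \text{ for }t\ge T-1 .
\]
We take its middle part in the homotopy class of the path that follows $\gamma$ up to $t=0$, then $\delta$, then $\gamma$ again. This is possible with $t$ as parameter, because the five punctures in the $s$-plane never collide and $\B$ is a fibre bundle over the $t$-circle. By general position in dimension four, we may assume that $\ell$ is injective and misses $\gamma$.

Continuing the branch (\ref{tube}) along $\ell$ from the first end, we arrive at the second end with the branch $m_\delta(e^tu,e^{-t}v)$. By (\ref{md}), the continued branch takes the value $(0,J_0)$ on $\ell$ at both ends. At both ends it is affine in $\xi$ with positive determinant. So there it has the form
\begin{equation}
(I,J)=(0,J_0)+L(t)\,(\xi-\xi(t)),\qquad L(t)\in GL_3^+(\R).\label{arc}
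\end{equation}
The group $GL_3^+(\R)$ is connected, so $L$ extends smoothly to all $t$. We prescribe (\ref{arc}) near the arc $\ell([-T,T])$, and keep (\ref{tube}) near the union of $\gamma$ and the two tails $|t|\ge T$. These two compact sets meet only at $\ell(\pm T)$, and near those points the prescriptions agree. We obtain smooth functions $y,F$ on a neighbourhood of the compact set $\gamma\cup\ell$, on which $(t,I,J)$ are local coordinates.

The integrals are constant on $\ell$, so $\ell$ is an orbit of $X$ homoclinic to $\gamma$. Along $\ell$ the unstable manifold is $I=0$. At the second end this reads $e^tu=I_0$, which is transverse to the stable manifold $v=0$. So the homoclinic orbit is transverse.

By the Weierstrass theorem we can approximate $y$ and $F$ by polynomials in the $C^2$ norm, on a compact neighbourhood of $\gamma\cup\ell$. Equations (\ref{X}) involve only $y$, $F$ and their first derivatives, so the new vector field is $C^1$-close to the old one. Hyperbolic periodic orbits and transverse homoclinic orbits persist under such perturbations \cite{KH}, and $(t,I,J)$ remain local coordinates. This proves the first part of Theorem~\ref{t2}.

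For the second part, choose $C$ so large that $v>-C$ on this neighbourhood. The rational map
\[
(\zeta,s)\in\C^2=\R^4\ \longmapsto\ (w,s,v)=(\zeta/\bar\zeta,\ s,\ |\zeta|^2-C)
\]
is a double covering from $\{\zeta\ne0\}$ onto $\{v>-C\}$. We pull back $X$ and its integrals. The periodic orbit winds once round the $t$-circle, so its preimage is a single periodic orbit, and the homoclinic orbit lifts to transverse homoclinic orbits. The reduced common denominator of the new vector field does not vanish near these orbits. Multiplying by its square gives a polynomial vector field with the same orbits there and the same integrals. This completes the proof.

The other quantities follow from the integrals, all in Liouvillian form. The Jacobian of $(\re I,\im I,J)$ with respect to $\xi$ is a last multiplier. The gradients of the integrals are three independent adjoint symmetries. The coordinate vector fields of $\re I,\im I,J$ at fixed $t$ are three commuting symmetries.

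\section{Conclusion}
We have connected the standard methods of integration with the global behaviour of the solutions. For a periodically forced rational second order equation, a single Liouvillian integral, integrating factor, adjoint symmetry or Lie point symmetry rules out a horseshoe. So does a Riccati integral or an algebraic reduction of order, while a Jacobi last multiplier does not. For a null form alone, our conclusion depends on the conjecture of Cerveau and Lins Neto. One order higher, even a complete set of Liouvillian integrals and symmetries is compatible with a horseshoe. Four is therefore the least dimension in which a polynomial vector field can be both chaotic and integrable by quadratures. Our system is obtained by approximation, and we have not estimated its degree.

\end{document}
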